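\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\psd}{\preccurlyeq}

\title{Matrix Concentration Inequalities\\ from Scalar Entropy Decay}
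\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a scalar modified log-Sobolev inequality for an exchangeable pair controls the largest eigenvalue of $d\times d$ matrix-valued functions of that pair. The tails are subgaussian, and the expectation has order $\sqrt{\log d\cdot\log\log d}$. The best previous order that is independent of the state space is $\log d$, and $\sqrt{\log d}$ is necessary. No kernel coupling, curvature bound, or matrix functional inequality is assumed, and only the positive parts of the increments enter the variance. The proof combines an iterated sampling argument with the signed exponential trace inequality conjectured by Paulin, Mackey, and Tropp, which we establish. Their polynomial conjecture is false as stated, and we prove a corrected form. These inequalities also give one-sided versions of their main theorems and a tail bound for self-bounding matrix functions.
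\end{abstract}

\section{Introduction}

Consider a centered $d\times d$ Hermitian matrix $X$ that depends on a random input $Z$. A matrix concentration inequality bounds the eigenvalues of $X$ in terms of its response to small random perturbations of $Z$. When the coordinates of $Z$ are independent, the dimension costs a factor of $\sqrt{\log d}$ in the expectation, and this factor is necessary \cite{Tro15,PMT16}.

Mackey et al.~\cite{MJCFT} and Paulin, Mackey, and Tropp~\cite{PMT13} treat dependent inputs with Chatterjee's method of exchangeable pairs~\cite{Cha}. The main theorem of~\cite{PMT13} asks for two-sided bounds on the increments of $X$ and on an auxiliary kernel, which is usually built from a coupling. For many models no suitable coupling is known, and the available information is a scalar functional inequality.

Later research has taken two directions. A scalar Poincar\'e inequality implies subexponential matrix concentration, at a cost of $\log d$ \cite{ABY,GKS,HT1}. Subgaussian concentration, at a cost of $\sqrt{\log d}$, follows from a curvature condition~\cite{HT2}. It also follows from a \emph{complete} modified log-Sobolev inequality, one that holds for matrix-valued functions of every size \cite{GJL,Erc}; Ercan~\cite{Erc} has recently verified this hypothesis for all matroids. Complete inequalities can be deduced from hypercontractivity, with a loss that grows with the state space~\cite{GJLL}, and from conditional hyperboundedness~\cite{GW}. Huang and Tropp~\cite{HT1} raised the question of what log-Sobolev inequalities contribute to matrix concentration. To our knowledge, the ordinary modified log-Sobolev inequality has not been shown to improve on the factor $\log d$ in general.

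This paper proves that it does, and that it gives the optimal order up to a factor of $\sqrt{\log\log d}$. We have not been able to remove that factor. We also settle the conjecture posed in~\cite[Conj.~7.3]{PMT13}, which lets us replace the two-sided variances of that paper by one-sided ones.

\subsection{A First Look at the Main Result}

Suppose that an exchangeable pair $(Z,Z')$ has modified log-Sobolev constant $\alpha$. Let $X$ and $X'$ be the values of a centered matrix function at $Z$ and $Z'$. For $d\ge3$, Theorem~\ref{thm:main} implies that
\[
\E\lmax(X)\le \mathrm{Const}\cdot\sqrt{\frac{\log d\cdot\log\log d}{\alpha}\,\E\norm{V_+}}
\quad\text{where}\quad V_+=\E[(X-X')_+^2\mid Z].
\]
To prove it, we run the Markov chain of the pair for a time $T$. A trace inequality shows that the conditional mean of $X$ moves by at most $(T\log d\cdot\E\norm{V_+})^{1/2}$. A separate argument, based on mutual information, shows that the norm has already contracted when $T\approx3\alpha^{-1}\log\log d$.

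\subsection{Roadmap}

Section~\ref{sec:pairs} sets out the hypotheses on exchangeable pairs, and Section~\ref{sec:main} states the results. Sections~\ref{sec:self} and~\ref{sec:dep} apply them to independent and dependent variables. Section~\ref{sec:comp} treats general Markov processes and describes what remains open. The main proofs occupy four appendices.

\subsection{Notation and Preliminaries}

Unless we say otherwise, matrices are $d\times d$ and Hermitian. We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_2$ for the Frobenius norm, $\psd$ for the semidefinite order, and $\ntr=d^{-1}\tr$. Scalar functions act on a matrix through its eigenvalues. In particular, $A=A_+-A_-$ and $|A|=A_++A_-$, and $A_+^q$ means $(A_+)^q$. Random variables take values in Polish spaces. Relative entropy is $\KL$, mutual information is $\MI$, and logarithms are natural.

We quote two standard facts. The first is the matrix Laplace transform method \cite[Sec.~3]{PMT16}. If $\log\E\ntr e^{\theta X}\le v\theta^2/(2(1-c\theta))$ for $0\le\theta<1/c$, then for all $t\ge0$,
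\begin{equation}\label{eq:laplace}
\Prob{\lmax(X)\ge t}\le d\exp\Big(\frac{-t^2}{2v+2ct}\Big)
\quad\text{and}\quad
\E\lmax(X)\le\sqrt{2v\log d}+c\log d.
\end{equation}
The second is the matrix Khintchine inequality \cite[Thm.~4.1.1]{Tro15}. For fixed matrices $A_i$ and independent random signs $\varepsilon_i$,
\begin{equation}\label{eq:khin}
\E\Big\lVert\sum\nolimits_i\varepsilon_iA_i\Big\rVert\le\sqrt{2\log 2d}\ \Big\lVert\sum\nolimits_iA_i^2\Big\rVert^{1/2}.
\end{equation}

\section{Exchangeable Pairs and Entropy}\label{sec:pairs}

Throughout, $(Z,Z')$ has the same law as $(Z',Z)$, and $\mu$ is the law of $Z$. We study $X=\Psi(Z)$ and $X'=\Psi(Z')$, where $\Psi$ is a measurable matrix function with $\E X=0$ and $\E\norm X^2<\infty$. The pair determines a reversible Markov operator $Pf(z)=\E[f(Z')\mid Z=z]$ and a semigroup $P_t=e^{t(P-1)}$. We abbreviate $(P_t\Psi)(Z)$ to $P_tX$.

\subsection{Modified Log-Sobolev Inequalities}

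For matrix functions $F$ and $G$, put
\[
\En(F,G)=\tfrac12\E\tr\big[(F(Z)-F(Z'))(G(Z)-G(Z'))\big]=\E\tr\big[F(Z)\,((1-P)G)(Z)\big].
\]
Call a matrix function $R$ \emph{admissible} if its eigenvalues stay in a compact subset of $(0,\infty)$. Its entropy is $\Ent(R)=\E\tr[R\log R]-\tr[(\E R)\log(\E R)]$, which is nonnegative by convexity.

\begin{defn}[Modified Log-Sobolev Inequality]
Let $\alpha>0$. The pair satisfies MLSI$(\alpha)$ if
\begin{equation}\label{eq:mlsi}
\alpha\Ent(R)\le\En(R,\log R)
\end{equation}
for every admissible \emph{scalar} function $R$. It satisfies the \emph{complete} MLSI$(\alpha)$ if \eqref{eq:mlsi} holds for admissible matrix functions of every size.
\end{defn}

Two classical consequences of MLSI$(\alpha)$ are the Poincar\'e inequality and the decay of entropy (see~\cite{BT}). For all $f\in L_2(\mu)$ and all probability measures $\nu$,
\begin{equation}\label{eq:conseq}
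\Var f\le\frac2\alpha\,\En(f,f)
\quad\text{and}\quad
\KL(\nu P_t\,\|\,\mu)\le e^{-\alpha t}\KL(\nu\,\|\,\mu).
\end{equation}
The inequality MLSI$(\alpha)$ does not imply hypercontractivity or hyperboundedness. Indeed, $P_tf\ge e^{-t}f$ for $f\ge0$, so $P_t$ never improves integrability on a nonatomic space.

\subsection{One-Sided Conditional Variances}

Following~\cite{PMT13}, we call $(X,X')$ a \emph{kernel Stein pair} if there is an integrable matrix $K=K(Z,Z')$ with $K(Z',Z)=-K(Z,Z')$ and $\E[K\mid Z]=X$.

\begin{defn}[Conditional Variances]
For $\tau\in[\frac12,1]$, let $\phi_\tau(a)=\tau a_+^2+(1-\tau)a_-^2$. Define
\[
V_\tau=\E[\phi_\tau(X-X')\mid Z]\quad\text{and, for a kernel Stein pair,}\quad W_\tau=\E[\phi_\tau(K)\mid Z].
\]
We write $V_+$ for $V_1$ and $W_+$ for $W_1$.
\end{defn}

The two conditional variances of~\cite{PMT13} are $V_{1/2}$ and $W_{1/2}$. We always have $V_+\psd2V_{1/2}$, and exchangeability gives $\E V_+=\E V_{1/2}$.

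\subsection{Example: Resampling a Coordinate}\label{sec:resample}

Let $Z=(Z_1,\dots,Z_n)$. Form $Z^{(j)}$ by redrawing $Z_j$ from its conditional law given the other coordinates. Set $Z'=Z^{(J)}$, where $J$ is an independent uniform index. We call $(Z,Z')$ the \emph{Glauber pair}. For $X=H(Z)-\E H(Z)$,
\[
V_+=\frac1nS_+\quad\text{where}\quad S_+=\sum\nolimits_j\E\big[(H(Z)-H(Z^{(j)}))_+^2\mid Z\big].
\]
The positive part can matter a great deal. When $H$ is the maximum of $n$ fair bits, $S_+\le1/2$, while the corresponding two-sided sum equals $n/2$ at the origin.

If the coordinates are independent, the Glauber pair satisfies the complete MLSI$(1/n)$. To see this, recall that matrix entropy is subadditive~\cite{CT}: $\Ent(R)\le\sum_j\E\Ent_j(R)$, where $\Ent_j$ uses the expectation $\E_j$ over $Z_j$ alone. Operator concavity of the logarithm gives $\Ent_j(R)\le\E_j\tr[(R-\E_jR)\log R]$. The expectations of these bounds add up to $n\,\En(R,\log R)$.

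\section{Concentration Inequalities for Random Matrices}\label{sec:main}

All the results concern the largest eigenvalue. To bound the smallest, apply them to $-X$.

\subsection{Bounds without a Kernel}

Our main theorem places only a scalar hypothesis on the pair.

\begin{thm}[Matrix Concentration from a Scalar MLSI]\label{thm:main}
Assume that $(Z,Z')$ satisfies MLSI$(\alpha)$, and put $\kappa_d=36\log d\cdot\log(15\log2d)$. Then
\begin{equation}\label{eq:mean}
m:=\E\lmax(X)\le\sqrt{\kappa_d\,\alpha^{-1}\E\norm{V_+}}.
\end{equation}
Suppose also that $X$ is bounded and that, for constants $c\ge0$ and $v>0$,
\begin{equation}\label{eq:selfbd}
V_+\psd\alpha\,(cX+v\Id)\quad\text{almost surely.}
\end{equation}
Then $m\le\sqrt{\kappa_dv}+c\kappa_d$, and for all $t\ge0$,
\begin{equation}\label{eq:tail}
\Prob{\lmax(X)\ge m+t}\le\exp\Big(\frac{-t^2}{4(v+cm)+2ct}\Big).
\end{equation}
\end{thm}

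The substance of the theorem is~\eqref{eq:mean}; the tail bound then comes from the scalar Herbst argument. A diagonal matrix of independent signs shows that $\kappa_d$ must have order at least $\log d$. We have not optimized the constants. The new ingredient is the following statement, which converts contraction of information into contraction of the operator norm.

\begin{prop}[Contraction of the Norm]\label{prop:contract}
Let $d\ge2$ and $\eta\le(15\log2d)^{-3}$. Suppose that random variables $Z$ and $Y$ satisfy
\begin{equation}\label{eq:sdpi}
\MI(U;Y)\le\eta\,\MI(U;Z)\quad\text{for every Markov chain }U\to Z\to Y.
\end{equation}
Then every matrix function $F$ with $\E F(Y)=0$ satisfies
\[
\E\big\lVert\E[F(Y)\mid Z]\big\rVert\le\tfrac12\big(\E\norm{F(Y)}^2\big)^{1/2}.
\]
\end{prop}

Under the complete inequality, the iterated logarithm disappears.

\begin{thm}[Matrix Concentration from a Complete MLSI]\label{thm:complete}
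Assume that $(Z,Z')$ satisfies the complete MLSI$(\alpha)$. Then \eqref{eq:mean} holds with $4\log d$ in place of $\kappa_d$. If $X$ is bounded and \eqref{eq:selfbd} holds, then for all $t\ge0$,
\[
\Prob{\lmax(X)\ge t}\le d\exp\Big(\frac{-t^2}{4v+2ct}\Big).
\]
\end{thm}

For finite chains and the two-sided variance $V_{1/2}$, this tail bound follows from Ercan's work~\cite[Secs.~1.4 and~11]{Erc}. Our contribution in Theorem~\ref{thm:complete} is the one-sided variance. Proposition~\ref{prop:contract} is proved in Appendix~\ref{app:contract}, and the two theorems in Appendix~\ref{app:main}.

\subsection{Exponential Tail Bounds for Kernel Stein Pairs}

When a kernel is available, no functional inequality is needed.

\begin{thm}[One-Sided Concentration for Kernel Stein Pairs]\label{thm:kernel}
Let $(X,X')$ be a kernel Stein pair. Suppose that, for some $\tau\in[\frac12,1]$, $c\ge0$, and $s,v>0$,
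\[
\tfrac12(sV_\tau+s^{-1}W_\tau)\psd cX+v\Id\quad\text{almost surely.}
\]
Then, for $0\le\theta<1/c$,
\[
\log\E\ntr e^{\theta X}\le\int_0^\theta\frac{vu}{1-cu}\,du\le\frac{v\theta^2}{2(1-c\theta)}.
\]
In particular, both bounds in~\eqref{eq:laplace} hold.
\end{thm}

The choice $\tau=\frac12$ gives the upper-tail estimates of~\cite[Thm.~3.1]{PMT13}. The choice $\tau=1$ gives the same estimates with no hypothesis on the negative parts. All of our one-sided exponential bounds rest on the next lemma, which proves the first half of~\cite[Conj.~7.3]{PMT13}.

\begin{lemma}[Signed Exponential Trace Inequality]\label{lem:exp}
Let $A,B,C$ be matrices, and put $\Delta=A-B$. Define
\[
Q(C)=\tr[C_+^2e^A+C_-^2e^B]\quad\text{and}\quad\mathcal J=\tr[\Delta(e^A-e^B)].
\]
Then $\tr[C(e^A-e^B)]\le\sqrt{Q(C)\mathcal J}$ and $\mathcal J\le Q(\Delta)$. Consequently, for all $s>0$,
\[
\tr[C(e^A-e^B)]\le\tfrac12\tr\big[(s\Delta_+^2+s^{-1}C_+^2)e^A+(s\Delta_-^2+s^{-1}C_-^2)e^B\big].
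\]
\end{lemma}

\subsection{Polynomial Moment Inequalities}

The moment bound~\cite[Thm.~3.3]{PMT13} also has a one-sided form.

\begin{thm}[One-Sided Matrix BDG Inequality]\label{thm:bdg}
Let $(X,X')$ be a kernel Stein pair with $\E\norm K^p<\infty$ for a real number $p\ge3$. For all $s>0$,
\[
\big(\E\tr X_+^p\big)^{1/p}\le\sqrt{p-1}\,\Big(\E\tr\big[\big(\tfrac12(sV_++s^{-1}W_+)\big)^{p/2}\big]\Big)^{1/p}.
\]
\end{thm}

The second half of~\cite[Conj.~7.3]{PMT13} bounds $\tr[C(A^q-B^q)]$ by the right-hand side of the next lemma, with weights $|A|^{q-1}$ and $|B|^{q-1}$. That statement fails for every integer $q\ge2$. Take $d=1$, $A=0$, $B=-1$, and $C=(-1)^{q+1}$. The left side is $1$, while the right side is $0$ for odd $q$ and $q/(2s)$ for even $q$. Passing to positive parts repairs it, with the conjectured constant.

\begin{lemma}[Signed Polynomial Trace Inequality]\label{lem:poly}
Let $A,B,C$ be matrices, and put $\Delta=A-B$. For all real $q\ge2$ and $s>0$,
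\[
\tr[C(A_+^q-B_+^q)]\le\frac q2\tr\big[(s\Delta_+^2+s^{-1}C_+^2)A_+^{q-1}+(s\Delta_-^2+s^{-1}C_-^2)B_+^{q-1}\big].
\]
\end{lemma}

In particular, the conjecture is true for positive-semidefinite $A$ and $B$. Appendix~\ref{app:trace} proves the two lemmas, and Appendix~\ref{app:kernel} proves Theorems~\ref{thm:kernel} and~\ref{thm:bdg}.

\section{Example: Self-Bounding Matrix Functions}\label{sec:self}

The conjecture in~\cite{PMT13} was aimed at self-bounding functions. The later paper~\cite[Sec.~4.1]{PMT16} notes that its methods do not give an Efron--Stein inequality with positive parts. The next result treats both problems.

\begin{cor}[One-Sided Matrix Efron--Stein]\label{cor:es}
Let $Z_1,\dots,Z_n$ be independent, let $H=H(Z)$ satisfy $\E\norm H^2<\infty$, and define $S_+$ as in Section~\ref{sec:resample}. Then
\[
\E\lmax(H-\E H)\le2\sqrt{\log d\cdot\E\norm{S_+}}.
\]
Suppose that $H$ is bounded and $S_+\psd aH+b\Id$ with $a\ge0$. Then, for all $t>0$,
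\[
\Prob{\lmax(H-\E H)\ge t}\le d\exp\Big(\frac{-t^2}{4a\lmax(\E H)+4b+2at}\Big).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:complete} to the Glauber pair with $\alpha=1/n$ and $c=a$. Let $v$ decrease to $a\lmax(\E H)+b$, which is nonnegative because $S_+$ is positive semidefinite.
\end{proof}

A weakly $(a,b)$ self-bounding function in the sense of~\cite[Def.~7.2]{PMT13} satisfies $S_+\psd aH+b\Id$ by definition. So does an $(a,b)$ self-bounding function, because $A\psd\Id$ implies $A_+^2\psd A_+$. For $d=1$, the tail bound is that of Boucheron, Lugosi, and Massart~\cite{BLM}, with the same constants.

\section{Example: Bounded Differences for Dependent Variables}\label{sec:dep}

Let $Z$ take values in a product of $n$ Polish spaces. Let $H$ be a measurable matrix function on that product, and assume that
\[
(H(z)-H(z'))^2\psd A_j^2\quad\text{whenever $z$ and $z'$ differ only in coordinate $j$.}
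\]
In particular, $H$ is bounded. Put $\sigma^2=\norm{\sum_jA_j^2}$ and $X=H(Z)-\E H(Z)$.

\subsection{Spin Systems with a Scalar MLSI}

\begin{cor}[Bounded Differences from an MLSI]\label{cor:bd}
If the Glauber pair satisfies MLSI$(1/(bn))$, then for all $t\ge0$,
\[
\Prob{\lmax(X)\ge\sigma\sqrt{b\kappa_d}+t}\le e^{-t^2/(4b\sigma^2)}.
\]
\end{cor}

\begin{proof}
We have $V_+\psd n^{-1}\sigma^2\Id$. Use Theorem~\ref{thm:main} with $c=0$ and $v=b\sigma^2$.
\end{proof}

The hypothesis is known, with $b$ independent of $n$, well beyond the Dobrushin regime. One example is the Ising model whose interaction matrix has its spectrum in an interval of fixed length less than one~\cite{AJKPV}; this includes the Sherrington--Kirkpatrick model at high temperature. Others are spectrally independent spin systems with bounded degrees and marginals~\cite{CLV}, and the lattice ferromagnet throughout its high-temperature phase~\cite{BD}. For the planar ferromagnet, the analysis in~\cite[Sec.~6]{PMT13} stops at $\beta=\frac14\log3$.

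\subsection{The Dobrushin Regime}

Let $\mu_j(\cdot\mid z)$ be the conditional law of $Z_j$ given the other coordinates. A nonnegative $n\times n$ matrix $D$ is a \emph{Dobrushin matrix} if, for all $j$, $z$, and $z'$,
\[
d_{\mathrm{TV}}\big(\mu_j(\cdot\mid z),\mu_j(\cdot\mid z')\big)\le\sum\nolimits_kD_{jk}\mathbf 1\{z_k\ne z_k'\}.
\]
In this regime a kernel is available, and it gives the order $\sqrt{\log d}$.

\begin{cor}[Dobrushin Bounded Differences]\label{cor:dob}
Suppose that $D$ has spectral radius less than one, and put $b=\norm{(\Id-D)^{-1}}$. Then $\Prob{\lmax(X)\ge t}\le d\,e^{-t^2/(b\sigma^2)}$ for all $t\ge0$.
\end{cor}

The result~\cite[Cor.~5.2]{PMT13} requires both $\norm D_{1\to1}$ and $\norm D_{\infty\to\infty}$ to be less than one. Its constant $[1-\frac12(\norm D_{1\to1}+\norm D_{\infty\to\infty})]^{-1}$ is at least as large as ours. We use the same coupling, which is due to Chatterjee~\cite{Cha}.

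\begin{proof}
Run two Glauber chains from $z$ and $z'$, updating the same coordinate by a maximal coupling at each step. Let $p_{ij}$ be the probability that they disagree in coordinate $j$ after $i$ steps. The vectors $p_i$ satisfy $p_{i+1}\le((1-n^{-1})\Id+n^{-1}D)p_i$ entrywise. Hence $\sum_ip_i\le Mp_0$, where $M=n(\Id-D)^{-1}$. For a unit vector $u$, changing one coordinate at a time gives
\[
\norm{(P^iH(z)-P^iH(z'))u}\le\sum\nolimits_jp_{ij}a_j\quad\text{where}\quad a_j=\norm{A_ju}.
\]
It follows that $P^iH\to\E H$ uniformly and that $K(z,z')=\sum_{i\ge0}(P^iH(z)-P^iH(z'))$ converges boundedly. This kernel is antisymmetric, and $\E[K\mid Z]=X$ by telescoping.

Since $Z$ and $Z'$ differ at most in coordinate $J$, we have $\norm{Ku}\le(M^{\mathsf T}a)_J$. Therefore
\[
\E[\norm{Ku}^2\mid Z]\le n^{-1}\norm M^2\sum\nolimits_ja_j^2\le nb^2\sigma^2.
\]
Thus $W_{1/2}\psd\frac12nb^2\sigma^2\Id$, while $V_{1/2}\psd\frac1{2n}\sigma^2\Id$. Apply Theorem~\ref{thm:kernel} with $\tau=\frac12$, $s=nb$, $c=0$, and $v=b\sigma^2/2$.
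\end{proof}

\section{Complements}\label{sec:comp}

\subsection{Reversible Markov Processes}

Theorem~\ref{thm:main} extends to diffusions and other processes in continuous time.

\begin{cor}[Concentration from Entropy Decay]\label{cor:process}
Let $(Z_t)$ be a stationary reversible Markov process whose semigroup $(P_t)$ satisfies the entropy bound in~\eqref{eq:conseq}. Let $F$ be a square-integrable matrix function for which the limit
\[
\Gamma(F)=\lim_{h\downarrow0}\frac1{2h}\E[(F(Z_h)-F(Z_0))^2\mid Z_0]
\]
exists in $L_1$. Then $\E\norm{F-\E F}\le\sqrt{2\kappa_{2d}\,\alpha^{-1}\E\norm{\Gamma(F)}}$.
\end{cor}

\begin{proof}
For an admissible scalar $R$ with mean one, Gibbs' inequality gives $\E[(P_hR)\log R]\le\Ent(P_hR)\le e^{-\alpha h}\Ent(R)$. Hence the pair $(Z_0,Z_h)$ satisfies MLSI$(1-e^{-\alpha h})$. Apply~\eqref{eq:mean} to $(F-\E F)\oplus(\E F-F)$, bound the squared positive part by the square, and let $h\downarrow0$.
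\end{proof}

For Langevin dynamics on $\mathbb R^n$, the hypothesis is the classical log-Sobolev inequality, and $\Gamma(F)=\sum_i(\partial_iF)^2$. The corresponding bound under a Poincar\'e inequality carries the factor $\log(6ed)$ \cite{HT1}. A diagonal matrix of independent Laplace variables shows that this order cannot be improved under that hypothesis alone.

\subsection{What Remains Open}

We could neither prove nor disprove the following optimal form of Theorem~\ref{thm:main}.

\begin{conj}
Under MLSI$(\alpha)$, the bound~\eqref{eq:mean} holds with $\kappa_d=\mathrm{Const}\cdot\log d$.
\end{conj}

Theorem~\ref{thm:complete} confirms it whenever the complete constant is comparable to the scalar one. Sharpening Proposition~\ref{prop:contract} would not be enough, because that result needs $\eta$ to be of order $1/\log d$ or smaller. Indeed, let $Z_1,\dots,Z_n$ be independent and uniform on $\{\pm1\}^d$, let $Y=(J,Z_J)$ with $J$ uniform, and let $F(Y)=\operatorname{diag}(Z_J)$. Then~\eqref{eq:sdpi} holds with $\eta=1/n$. If $2^n\le d$, however, $\norm{\E[F(Y)\mid Z]}=1$ with probability at least $1-1/e$.

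\appendix

\section{Proofs of the Signed Trace Inequalities}\label{app:trace}

Both proofs start from the same identity. Let $S,S',C$ be Hermitian, and put $F=S-S'$. Then
\[
S^2-S'^2=SF+FS-F^2=S'F+FS'+F^2.
\]
Pair the first expression with $C_+$ and the second with $C_-$ to obtain
\begin{equation}\label{eq:identity}
\tr[C(S^2-S'^2)]+\tr[|C|F^2]=2\operatorname{Re}\tr[(C_+S-C_-S')F].
\end{equation}

Let $(a_i,u_i)$ and $(b_k,w_k)$ be orthonormal eigensystems of $A$ and $B$, and put $\omega_{ik}=|\ip{u_i}{w_k}|^2$. We have $\ip{w_k}{(f(A)-f(B))u_i}=(f(a_i)-f(b_k))\ip{w_k}{u_i}$. Therefore, for real functions $f,g,h$,
\begin{equation}\label{eq:overlap}
\tr\big[(f(A)-f(B))\,h(A)\,(g(A)-g(B))\big]=\sum\nolimits_{i,k}\omega_{ik}\,h(a_i)(f(a_i)-f(b_k))(g(a_i)-g(b_k)).
\end{equation}
The same formula holds with $h(B)$ and $h(b_k)$.

\subsection{The Exponential Inequality}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
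Take $S=e^{A/2}$ and $S'=e^{B/2}$. Since $C_+C_-=0$, we have $\norm{C_+S-C_-S'}_2^2=Q(C)$. Then~\eqref{eq:identity} and Cauchy--Schwarz give
\[
\tr[C(e^A-e^B)]\le2\sqrt{Q(C)}\,\norm F_2.
\]
For scalars, $4(e^{a/2}-e^{b/2})^2=(\int_b^ae^{x/2}dx)^2\le(a-b)(e^a-e^b)$. By~\eqref{eq:overlap}, it follows that $4\norm F_2^2\le\mathcal J$, which proves the first claim. The choice $C=\Delta$ gives $\mathcal J\le\sqrt{Q(\Delta)\mathcal J}$, which proves the second. Finally, $\sqrt{Q(C)Q(\Delta)}\le\frac12(sQ(\Delta)+s^{-1}Q(C))$.
\end{proof}

\subsection{The Polynomial Inequality}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Take $S=A_+^{q/2}$ and $S'=B_+^{q/2}$, and define
\[
Q_q(C)=\tr[C_+^2A_+^{q-1}+C_-^2B_+^{q-1}],\qquad N=\tfrac12(|A|+|B|+|\Delta|),\qquad r=\tr[FNF].
\]
The matrix $2(N-A_+)=|B|+|\Delta|-A$ dominates $B+\Delta-A=0$. Thus $A_+\psd N$, and likewise $B_+\psd N$.

Let $\Pi$ project onto the range of $C_+$. Writing $\tr[C_+SF]=\tr[(C_+A_+^{(q-1)/2})(A_+^{1/2}F\Pi)]$, we find that
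\[
|\tr[C_+SF]|^2\le\tr[C_+^2A_+^{q-1}]\cdot\tr[\Pi FNF].
\]
In the same way, $|\tr[C_-S'F]|^2\le\tr[C_-^2B_+^{q-1}]\cdot\tr[(\Id-\Pi)FNF]$. Insert these bounds into~\eqref{eq:identity}, and use Cauchy--Schwarz once more:
\begin{equation}\label{eq:polystep}
\tr[C(A_+^q-B_+^q)]+\tr[|C|F^2]\le2\sqrt{Q_q(C)\,r}.
\end{equation}

To bound $r$, we use the scalar inequality
\[
\tfrac12(|a|+|b|)(a_+^{q/2}-b_+^{q/2})^2\le\tfrac q4(a-b)(a_+^q-b_+^q).
\]
For $a>b>0$, it reads $\tanh(qx/2)\le(q/2)\tanh x$ with $x=\frac12\log(a/b)$, which holds by concavity. For $a>0\ge b$, it reduces to $q\ge2$. The other cases are trivial or symmetric. Now~\eqref{eq:overlap} gives
\[
r\le\tfrac q4\tr[\Delta(A_+^q-B_+^q)]+\tfrac12\tr[|\Delta|F^2]\le\tfrac q2\sqrt{Q_q(\Delta)\,r}.
\]
The last step uses $\frac12\le\frac q4$ and~\eqref{eq:polystep} with $C=\Delta$. Hence $\sqrt r\le\frac q2\sqrt{Q_q(\Delta)}$. Returning to~\eqref{eq:polystep}, we obtain $\tr[C(A_+^q-B_+^q)]\le q\sqrt{Q_q(C)Q_q(\Delta)}$. The arithmetic--geometric mean inequality completes the proof.
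\end{proof}

\section{Proof of the Norm Contraction}\label{app:contract}

This appendix proves Proposition~\ref{prop:contract}. We replace $Z$ by a sequence of descriptions, each carrying less information than the one before, and we show that the norm changes little at each step. A single step is Maurey's empirical method~\cite{Pis}; Aaronson~\cite{Aar} uses a related device to simulate quantum messages by classical ones. The point here is that~\eqref{eq:sdpi} more than pays for the samples, so the step can be repeated.

Write $F=F(Y)$, and normalize so that $\E\norm F^2=1$. Call $U$ a \emph{description} if $U\to Z\to Y$ is a Markov chain, and define
\[
g(U)=\E\big\lVert\E[F\mid U]\big\rVert.
\]
We enlarge the probability space whenever necessary. The goal is to prove that $g(Z)\le\frac12$.

\subsection{A First Description}

Let $G=\E[F\mid Z]$. Let $\Xi$ be a standard Gaussian vector in the $d^2$-dimensional real Euclidean space of Hermitian matrices, independent of $(Z,Y)$. Put $U_0=G+\delta\,\Xi$ with $\delta=1/(8d)$. Comparing the law of $U_0$ given $Z$ with the law of $\delta\,\Xi$, we get
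\begin{equation}\label{eq:start1}
\MI(U_0;Z)\le\frac{\E\norm G_2^2}{2\delta^2}\le32d^3.
\end{equation}
Moreover, $\E[F\mid U_0]=\E[G\mid U_0]=U_0-\delta\E[\Xi\mid U_0]$. Jensen's inequality gives $\E\norm{U_0}\ge\E\norm G$, and $\E\norm\Xi\le\E\norm\Xi_2\le d$. Therefore
\begin{equation}\label{eq:start2}
g(U_0)\ge g(Z)-\tfrac18.
\end{equation}

\subsection{Shortening a Description}

\begin{lemma}[Sampling Step]\label{lem:step}
For each description $U$ and each integer $k\ge1$, there is a description $\widetilde U$ with
\[
\MI(\widetilde U;Z)\le k\eta\,\MI(U;Z)\quad\text{and}\quad g(\widetilde U)\ge g(U)-\sqrt{\frac{8\log2d}{k}}.
\]
\end{lemma}

\begin{proof}
Let $\nu_U$ be the conditional law of $Y$ given $U$, and let $\nu$ be the law of $Y$. Given $(U,Z,Y)$, draw $\widetilde U=(Y_1,\dots,Y_k)$ from $\nu_U^{\otimes k}$. Then $\widetilde U\to U\to Z\to Y$ is a Markov chain. By data processing and~\eqref{eq:sdpi},
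\[
\MI(\widetilde U;Z)\le\MI(\widetilde U;U)\le\E\KL(\nu_U^{\otimes k}\,\|\,\nu^{\otimes k})=k\,\MI(U;Y)\le k\eta\,\MI(U;Z).
\]

Next, put $G_U=\E[F\mid U]$ and $\bar F=k^{-1}\sum_iF(Y_i)$. Symmetrize conditionally on $U$, and apply~\eqref{eq:khin}. Since each $Y_i$ has law $\nu$,
\[
\E\norm{\bar F-G_U}\le\frac2k\E\Big\lVert\sum\nolimits_i\varepsilon_iF(Y_i)\Big\rVert
\le\frac{2\sqrt{2\log2d}}{k}\,\E\Big(\sum\nolimits_i\norm{F(Y_i)}^2\Big)^{1/2}\le\sqrt{\frac{8\log2d}{k}}.
\]
The Markov property gives $\E[F\mid\widetilde U]=\E[G_U\mid\widetilde U]=\bar F-\E[\bar F-G_U\mid\widetilde U]$. Hence $g(\widetilde U)\ge\E\norm{\bar F}-\E\norm{\bar F-G_U}$. Finally, $\E[\bar F\mid U]=G_U$, so $\E\norm{\bar F}\ge g(U)$.
\end{proof}

\subsection{Descriptions with Little Information}

Suppose that $\MI(U;Y)<\infty$, and let $\rho$ be the density of $(U,Y)$ with respect to the product of its marginals. The integrals below use that product measure. Since $\E F=0$,
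\begin{equation}\label{eq:end}
g(U)\le\int\norm F\,|\rho-1|
\le\Big(\int\norm F^2(\sqrt\rho+1)^2\Big)^{1/2}\Big(\int(\sqrt\rho-1)^2\Big)^{1/2}\le2\sqrt{\MI(U;Y)}.
\end{equation}
The last step uses $(\sqrt\rho+1)^2\le2(\rho+1)$ and the standard bound $\int(\sqrt\rho-1)^2\le\int\rho\log\rho$.

\subsection{Proof of Proposition~\ref{prop:contract}}

Put $\Lambda=\log2d$, and choose $L=\lceil3\log d\rceil$ and $k=\lceil128L^2\Lambda\rceil$. Since $d\ge2$, we have $L\le3\Lambda$ and $k\le1153\Lambda^3$. The hypothesis on $\eta$ therefore gives
\[
k\eta\le\frac{1153}{3375}<\frac1e\quad\text{and}\quad\eta\le(15\log4)^{-3}<2^{-13}.
\]
Starting from $U_0$, apply Lemma~\ref{lem:step} a total of $L$ times to reach a description $U_L$. Each step lowers $g$ by at most $1/(4L)$. By~\eqref{eq:sdpi} and~\eqref{eq:start1},
\[
\MI(U_L;Y)\le\eta\,e^{-L}\cdot32d^3\le2^{-8}.
\]
Then~\eqref{eq:end} gives $g(U_L)\le\frac18$. Together with~\eqref{eq:start2}, this shows that $g(Z)\le\frac18+\frac14+\frac18=\frac12$. \qed

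\section{Proofs of the Bounds without a Kernel}\label{app:main}

Write $w=\E\norm{V_+}$ and $\ell=\lmax(X)$. We may assume that $d\ge2$ when proving~\eqref{eq:mean}, because both sides vanish for $d=1$.

\subsection{Following the Semigroup}

We compare the motion of $X$ with the entropy that the semigroup dissipates. This scheme goes back to Otto and Villani~\cite{OV}, and it is used for matrices in~\cite{GJL,Erc}. Lemma~\ref{lem:exp} makes it one-sided.

Let $R$ be an admissible matrix function, and define
\[
R_t=P_tR,\qquad h(t)=\Ent(R_t),\qquad f(t)=\E\tr[R_tX]=\E\tr[R\,P_tX].
\]
The map $t\mapsto R_t$ is smooth in $L_\infty$, and its values are uniformly admissible. Hence $-h'=\En(R_t,\log R_t)$ and $-f'=\En(\Psi,R_t)$.

Apply the first inequality of Lemma~\ref{lem:exp} with $A=\log R_t(Z)$, $B=\log R_t(Z')$, and $C=X-X'$. Exchangeability gives $\E Q(C)=2\E\tr[V_+R_t]$, and $\E\mathcal J=-2h'$. By Cauchy--Schwarz,
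\begin{equation}\label{eq:flow}
-f'(t)\le\sqrt{\E\tr[V_+R_t]}\cdot\sqrt{-h'(t)}.
\end{equation}

\begin{lemma}[Displacement of the Conditional Mean]\label{lem:short}
For every exchangeable pair and every $T>0$,
\[
\E\lmax(X-P_TX)\le\sqrt{wT\log d}.
\]
Under the complete MLSI$(\alpha)$, the right side can be replaced by $2\sqrt{w\alpha^{-1}\log d}$.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the top eigenspace of $X-P_TX$. For $\epsilon\in(0,1)$, take $R=(1-\epsilon)\Pi/\tr\Pi+\epsilon\Id/d$. Then $\tr R_t=1$ pointwise, so $\E\tr[V_+R_t]\le w$. Also $0\le h(t)\le\log d$, because a positive matrix with unit trace has von Neumann entropy between $0$ and $\log d$. Since $X-P_TX$ is centered, \eqref{eq:flow} yields
\[
(1-\epsilon)\E\lmax(X-P_TX)=f(0)-f(T)\le\sqrt w\int_0^T\sqrt{-h'}\,dt.
\]
By Cauchy--Schwarz, the integral is at most $\sqrt{T\log d}$.

Under the complete inequality, $-h'\ge\alpha h$. Thus $\sqrt{-h'}\le-h'/\sqrt{\alpha h}$ while $h>0$, and $h$ remains zero if it ever reaches zero. Therefore
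\begin{equation}\label{eq:length}
\int_0^\infty\sqrt{-h'}\,dt\le2\sqrt{h(0)/\alpha}.
\end{equation}
Let $\epsilon\downarrow0$ to obtain both claims.
\end{proof}

\subsection{Two Scalar Estimates}

Let $u$ be a top unit eigenvector of $X$, and put $\ell'=\lmax(X')$. Then $\ell-\ell'\le\ip u{(X-X')_+u}$. By Jensen's inequality,
\begin{equation}\label{eq:scalar}
\E[(\ell-\ell')_+^2\mid Z]\le\ip u{V_+u}\le\norm{V_+}.
\end{equation}
Assume MLSI$(\alpha)$, and put $\beta=\sqrt{2w/\alpha}$. We claim that
\begin{equation}\label{eq:two}
\Var\ell\le\beta^2\quad\text{and}\quad\norm{\E X_+}\le\beta/2.
\end{equation}
The first bound follows from~\eqref{eq:conseq} and~\eqref{eq:scalar}, because $\En(\ell,\ell)=\E(\ell-\ell')_+^2$. For the second, fix a unit vector $x$, and apply the Poincar\'e inequality to the real and imaginary parts of each coordinate of $Xx$:
\[
\E\norm{Xx}^2\le\frac1\alpha\E\norm{(X-X')x}^2=\frac2\alpha\ip x{(\E V_+)x}\le\beta^2.
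\]
Since $\E X=0$, we have $\ip x{(\E X_+)x}=\frac12\E\ip x{|X|x}\le\frac12\E\norm{Xx}\le\beta/2$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The expectation.}
Choose $T=3\alpha^{-1}\log(15\log2d)$, and draw $Y$ from $P_T(Z,\cdot)$. Suppose that $U\to Z\to Y$ is a Markov chain. Apply the entropy bound in~\eqref{eq:conseq} to the law of $Z$ given $U$, and average over $U$. This proves~\eqref{eq:sdpi} with $\eta=e^{-\alpha T}=(15\log2d)^{-3}$.

We use Proposition~\ref{prop:contract} with $F=\Psi_+-\E X_+$. Note that $m\ge0$ and $\norm{X_+}=\ell_+$. By~\eqref{eq:two},
\[
(\E\norm{F(Y)}^2)^{1/2}\le(\E\ell^2)^{1/2}+\norm{\E X_+}\le m+\tfrac32\beta.
\]
Since $P_TX\psd(P_TF)(Z)+\E X_+$, the proposition and Lemma~\ref{lem:short} give
\[
m\le\E\lmax(X-P_TX)+\E\norm{(P_TF)(Z)}+\norm{\E X_+}
\le\sqrt{wT\log d}+\tfrac12\big(m+\tfrac32\beta\big)+\tfrac12\beta.
\]
The number $m$ is finite, so we may solve for it. With $\xi=\log d\cdot\log(15\log2d)$,
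\[
m\le2\sqrt{wT\log d}+\tfrac52\beta=\big(2\sqrt{3\xi}+\tfrac52\sqrt2\big)\sqrt{w/\alpha}\le6\sqrt{\xi w/\alpha}.
\]
The last step uses $\xi\ge2$ for $d\ge2$. This proves~\eqref{eq:mean}.

\paragraph{The tail.}
Under~\eqref{eq:selfbd}, we have $\norm{V_+}\le\alpha(c\ell+v)$. Then~\eqref{eq:mean} gives $m^2\le\kappa_d(cm+v)$, and so $m\le\sqrt{\kappa_dv}+c\kappa_d$. For $\theta>0$, the MLSI and~\eqref{eq:scalar} yield
\[
\alpha\Ent(e^{\theta\ell})\le\theta\E[(\ell-\ell')_+(e^{\theta\ell}-e^{\theta\ell'})]
\le\theta^2\E[(\ell-\ell')_+^2e^{\theta\ell}]\le\alpha\theta^2\E[(c\ell+v)e^{\theta\ell}].
\]
In terms of $\psi(\theta)=\log\E e^{\theta(\ell-m)}$, this inequality reads $(\psi/\theta)'\le c\psi'+cm+v$. Integrate from zero to reach $\psi(\theta)\le(cm+v)\theta^2/(1-c\theta)$ for $\theta<1/c$. The case $d=1$ of~\eqref{eq:laplace} now gives~\eqref{eq:tail}. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}

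The Poincar\'e inequality shows that $P_TX\to0$ in $L_2$. The expectation bound therefore follows from Lemma~\ref{lem:short} as $T\to\infty$.

For the tail, fix $0<\theta<1/c$, and take $R=e^{\theta X}/\E\tr e^{\theta X}$. By~\eqref{eq:selfbd}, we have $\E\tr[V_+R_t]\le\alpha(cf(t)+v)$. Suppose that $f(0)>0$. Divide~\eqref{eq:flow} by $\sqrt{cf+v}$, and integrate until $f$ first reaches zero, possibly at infinity. By~\eqref{eq:length},
\[
\int_0^{f(0)}\frac{du}{\sqrt{cu+v}}\le2\sqrt{h(0)},\quad\text{that is,}\quad f(0)\le2\sqrt{vh(0)}+ch(0).
\]
The latter bound is trivial when $f(0)\le0$. Since $\E R$ has unit trace, $h(0)\le\E\tr[R\log R]+\log d$. Consequently,
\[
\log\E\ntr e^{\theta X}=\theta f(0)-\E\tr[R\log R]-\log d
\le2\theta\sqrt{vh(0)}-(1-c\theta)h(0)\le\frac{v\theta^2}{1-c\theta}.
\]
Apply~\eqref{eq:laplace} with $2v$ in place of $v$. \qed

\section{Proofs of the Bounds for Kernel Stein Pairs}\label{app:kernel}

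These arguments follow~\cite{MJCFT,PMT13}, with the signed inequalities in place of the two-sided ones. The definition of a kernel and exchangeability give
\begin{equation}\label{eq:stein}
\E\tr[X\,\varphi(X)]=\tfrac12\E\tr[K(\varphi(X)-\varphi(X'))]\quad\text{whenever }\E\big[\norm K\norm{\varphi(X)}\big]<\infty.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:kernel}}

First we check that $\ell=\lmax(X)$ is bounded above. If $u$ is a top unit eigenvector of $X$, then $\ell\le\E[\ip u{K_+u}\mid Z]$. Thus
\[
\ell_+^2\le\ip u{W_+u}\le2\ip u{W_\tau u}\le4s(c\ell+v).
\]
It follows that $e^{\theta X}$ is bounded for each $\theta>0$. The function $M(\theta)=\E\ntr e^{\theta X}$ is continuous on $[0,\infty)$, and $M'(\theta)=\E\ntr[Xe^{\theta X}]$ for $\theta>0$.

For matrices $A,B,C$ with $\Delta=A-B$, and for $r>0$, we have
\[
\tr[C(e^A-e^B)]\le\tfrac12\tr\big[(r\phi_\tau(\Delta)+r^{-1}\phi_\tau(C))e^A+(r\phi_\tau(-\Delta)+r^{-1}\phi_\tau(-C))e^B\big].
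\]
Indeed, the case $\tau=\frac12$ is~\cite[Lem.~3.2]{PMT13}, the case $\tau=1$ is Lemma~\ref{lem:exp}, and the right side is affine in $\tau$. Insert this bound into~\eqref{eq:stein} with $A=\theta X$, $B=\theta X'$, $C=K$, and $r=s/\theta$. The terms containing $e^A$ and $e^B$ have equal expectations, so
\[
M'(\theta)\le\frac\theta2\E\ntr[(sV_\tau+s^{-1}W_\tau)e^{\theta X}]\le c\theta M'(\theta)+v\theta M(\theta).
\]
Hence $(\log M)'\le v\theta/(1-c\theta)$ on $(0,1/c)$. Integrate from zero. \qed

\subsection{Proof of Theorem~\ref{thm:bdg}}

Jensen's inequality gives $\E\norm X^p\le\E\norm K^p<\infty$, so~\eqref{eq:stein} applies with $\varphi(a)=a_+^{p-1}$. Put $\Sigma=\frac12(sV_++s^{-1}W_+)$. Use Lemma~\ref{lem:poly} with $q=p-1$, then exchangeability, and then H\"older's inequality for the trace and the expectation:
\[
\E\tr X_+^p\le(p-1)\E\tr[\Sigma X_+^{p-2}]\le(p-1)\big(\E\tr\Sigma^{p/2}\big)^{2/p}\big(\E\tr X_+^p\big)^{1-2/p}.
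\]
Solve for $\E\tr X_+^p$. \qed

\end{document}
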